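\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Ch}{\operatorname{Ch}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

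\title{Derived equivalences of differential operators and theta characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study Orlov's conjecture that a smooth projective variety is determined by its derived category of $\cD$-modules. For a class of non-uniruled varieties fibered in abelian varieties, we prove that the category determines the variety up to a twist by a torsor of theta characteristics. Such a variety therefore has only finitely many partners, and they have a common finite \'etale cover. When the underlying abelian scheme is constant, every twist is a partner.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety with sheaf of differential operators $\cD_X$. The Lefschetz formulas of Engeli--Felder \cite{EF} and Felder--Tang \cite{FT} come from trace densities on the Hochschild complex of $\cD_X$. The homology of this complex is an invariant of the bounded derived category $\DD(X)$ of coherent $\cD_X$-modules, but it only sees the cohomology of $X$. In this paper we ask how much the category itself sees.

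Call a smooth projective variety $Y$ a \emph{partner} of $X$ if there is a $\C$-linear exact equivalence $\DD(Y)\simeq\DD(X)$. Orlov conjectured that every partner is isomorphic to $X$, see \cite{Fa}. The analogue for coherent sheaves holds when $\pm K_X$ is ample \cite{BO}. Arinkin proved the conjecture when both $X$ and $Y$ are abelian varieties \cite[Theorem 3]{Fa}, using the Laumon--Rothstein transform. Abelian varieties already show the main difficulty: convolution gives equivalences which send holonomic modules to non-holonomic ones, so points of $X$ cannot be recognized inside $\DD(X)$. We determine what such equivalences can do to an abelian fibration.

By an \emph{abelian presentation} of $X$ we mean the following data:
\begin{enumerate}
\item a finite group $G$ acting faithfully on a smooth projective variety $B$;
\item a $G$-equivariant abelian scheme $\cA\to B$ of relative dimension $r\geq0$;
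\item a $G$-equivariant $\cA$-torsor $\varphi:X'\to B$ on which $G$ acts freely, with $X=X'/G$.
\end{enumerate}
Thus $X$ is a smooth abelian fibration over the orbifold $[B/G]$. We call the presentation \emph{full} if either $\kappa(X)\geq\dim B$, or $P\cdot H^r\neq0$ for an ample class $H$ and some monomial $P$ of degree $\dim B$ in the Chern classes of $X$. Abelian varieties have full presentations, and so do abelian schemes over varieties of general type and their projective torsors. The case $r=0$ consists of the varieties which are of general type or have a nonzero Chern number.

Let $\nu$ be a $G$-invariant section of the N\'eron--Severi sheaf of the dual abelian scheme $\hat\cA$. The line bundles of class $\nu$ on the fibers of $\hat\cA$ form an $\cA$-torsor $\Pic^\nu$. It is induced from the $\cA[2]$-torsor of symmetric line bundles, which for Jacobians and the principal polarization is the torsor of theta characteristics. We call
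\[
X_\nu=\big(X'\times^{\cA}\Pic^\nu\big)/G
\]
a \emph{theta twist} of $X$. Our main result, Theorem \ref{thm:main}, is that if $X$ is not uniruled and has a full abelian presentation, then for every smooth projective $Y$
\begin{equation}\label{eq:main}
\DD(Y)\simeq\DD(X)\quad\Longrightarrow\quad Y\cong X_\nu\ \text{ for some }\nu .
\end{equation}
Nothing is assumed about the equivalence. It follows that $X$ has finitely many partners and that Orlov's conjecture holds for $X$ up to a finite \'etale cover. It holds exactly when $r\leq1$. If $\cA$ is constant, the converse of (\ref{eq:main}) is also true, so all partners are classified. Twisting can change the fundamental group, and so it cannot be removed from the statement. We do not treat all non-uniruled varieties; the missing case is described in Remark \ref{rmk:open}.

The proof passes to characteristic $p$, where $\cD_X$ is an Azumaya algebra on the cotangent bundle \cite{BMR}. The idea of reading an equivalence from its support over the center is due to Tsuchimoto \cite{Ts} and Belov-Kanel--Kontsevich \cite{BK} for the Weyl algebra, and was applied to its invertible bimodules by Dodd \cite{Do}. In our case the support is not Lagrangian, and it need not come from characteristic zero. We control it by Campana's quotient theorem and by a dimension count modeled on Mukai's theory of semi-homogeneous bundles \cite{Mu1}. The isomorphism in (\ref{eq:main}) is then constructed from the determinant of a Fourier--Mukai transform \cite{Mu2}, and the trace density shows that it has degree one.

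Section 2 collects what we need about kernels and trace densities. Section 3 describes the support of a kernel. Section 4 contains the proof of (\ref{eq:main}), its converse, an example, and the open case.

\section{Trace densities and kernels}

Let $Y$ be a partner of $X$. Bounded derived categories of abelian categories have unique $\C$-linear dg enhancements \cite[Theorem A]{CNS}. Hence the dg categories of all quasi-coherent $\cD$-modules on $X$ and $Y$ are equivalent. Continuous functors between them are given by kernels \cite[Section 5]{DG}. So there are a complex $K$ of $(\cD_X,\cD_Y)$-bimodules on $X\times Y$ and a complex $K'$ of $(\cD_Y,\cD_X)$-bimodules with
\begin{equation}\label{eq:inverse}
K\circ K'\cong\cD_X,\qquad K'\circ K\cong\cD_Y .
\end{equation}
Here $\circ$ is the derived tensor product over the middle algebra followed by derived direct image. We write $\Phi=K\circ-$ for the equivalence on left modules and $\Phi^t=-\circ K$ for the one on right modules. The self-extensions of the bimodule $\cD_X$ are $H^\bullet(X,\C)$, so $X$ and $Y$ have the same dimension $n$.

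\begin{proposition}\label{prop:coh}
The complex $K$ has bounded cohomology, coherent over $\cO_X\boxtimes\cD_Y$ and over $\cD_X\boxtimes\cO_Y$. The same holds for $K'$.
\end{proposition}
\begin{proof}
The structure sheaf of the diagonal of $X$ lies in the thick subcategory generated by external products $V_1\boxtimes V_2$ of vector bundles. So, over $\cO_X\boxtimes\cD_Y$, the complex $K$ lies in the thick subcategory generated by the $V_1\boxtimes\Phi^t(V_2\otimes\cD_X)$. These are bounded and coherent, as an equivalence preserves compact objects. The other claims follow by symmetry.
\end{proof}

The rank of a coherent complex of $\cD$-modules is its Euler characteristic over the skew field of fractions. Induction $V\mapsto V\otimes\cD_X$ maps $K_0(X)$ onto the Grothendieck group of coherent right $\cD_X$-modules and preserves rank. We use the following results of Wodzicki \cite{Wo} and Bressler--Nest--Tsygan \cite{BNT}; see \cite{Ke} for the passage from sheaves of algebras to categories.
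\begin{enumerate}
\item The trace density identifies the negative cyclic homology $HC^-_j(\DD(X))$ with $\bigoplus_{i\geq0}H^{2n-j-2i}(X,\C)$, and the periodicity maps with the inclusions.
\item The Chern character of $V\otimes\cD_X$ in $HC_0^-$ is $\ch(V)\Td(X)$.
\end{enumerate}
Let $w_X\in K_0(X)_\Q$ have Chern character $\Td(X)^{-1}$ in the rational Chow ring, and put
\[
a=\rk\Phi^t(w_X\otimes\cD_X).
\]
The Chern character of $w_X\otimes\cD_X$ is the generator $1$ of the line $H^0(X)$. This line is the image of $HC^-_{2n}$, so equivalences preserve it. As the component in $H^0$ is the rank, we obtain
\begin{equation}\label{eq:a}
a\neq0,\qquad a^{-1}=\rk(\Phi^t)^{-1}(w_Y\otimes\cD_Y).
\end{equation}
After shifting $K$ we may assume $a>0$.

Now we spread everything out over a finitely generated subring $R\subset\C$, smooth over $\mathbb Z$, using differential operators without divided powers. We enlarge $R$ when needed. Proposition \ref{prop:coh} is locally expressed by finitely many relations among generators, so it holds over $R$. In particular $K$ lies in the thick subcategory generated by the modules $V_1\boxtimes(V_2\otimes\cD_Y)$. Since $K'$ is coherent over $\cO_Y\boxtimes\cD_X$ and $Y$ is projective, $K\circ K'$ is coherent over $R$ as well, and so is $K'\circ K$. Therefore the isomorphisms (\ref{eq:inverse}) spread out.

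Choose good filtrations on the $\cO_X\boxtimes\cD_Y$-modules $H^j(K)$, and let $\Ch\subset X\times T^*Y$ be the union of the supports of the $\operatorname{gr}H^j(K)$. By generic freeness, cohomology and $\operatorname{gr}$ commute with specialization.

Let $k=\overline{\mathbb F}_p$ be the algebraic closure of the residue field at a closed point of $\Spec R$. We keep the same letters over $k$, and identify the points of a variety with those of its Frobenius twist. By \cite{BMR}, $\cD_X$ and $\cD_Y$ are Azumaya algebras of rank $p^{2n}$ on
\[
M=T^*X^{(1)},\qquad N=T^*Y^{(1)}.
\]
Let $W\subset M\times N$ be the support of $K$, with fibers $W_u\subset N$ and $W^b\subset M$. Let $S_u$, $S_b$ be the simple modules at closed points $u\in M$, $b\in N$, and put $E_b=\Phi(S_b)$. The derived restriction of $K$ to $M\times\{b\}$ is $E_b^{\oplus p^n}$.

\begin{proposition}\label{prop:W}
\leavevmode
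\begin{enumerate}
\item $W$ is finite over $X\times N$ and over $M\times Y$, hence proper over $N$ and over $M$.
\item $W^b$ and $W_u$ are the supports of $E_b$ and $\Phi^{-1}(S_u)$. They are nonempty and connected.
\item $\chi(X,V\otimes E_b)=p^n\rk\Phi^t(V\otimes\cD_X)$ for $V\in K_0(X)$, and likewise for $\Phi^{-1}$.
\item If $M^\circ\subset M$ and $N^\circ\subset N$ are open and $W\cap(M^\circ\times N)=W\cap(M\times N^\circ)$, then $\cO(M^\circ)\cong\cO(N^\circ)$, and corresponding functions act in the same way on $K|_{M^\circ\times N^\circ}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) follows from Proposition \ref{prop:coh}. In (2), the support of $E_b$ is $W^b$ by Nakayama's lemma. The claim for $W_u$ follows from $R\mathrm{Hom}(E_b,S_u)=R\mathrm{Hom}(S_b,\Phi^{-1}S_u)$. Both objects are indecomposable, so their supports are connected. For (3), compute the rank of $\Phi^t(V\otimes\cD_X)$ over $\cO_N$ at $b$. For (4), composition with $K'$ identifies the endomorphisms of $K|_{M\times N^\circ}$ with those of the bimodule $\cD_Y|_{N^\circ}$, that is, with $\cO(N^\circ)$. The same argument applies on the other side.
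\end{proof}

\section{The support of a kernel}

From now on $X$ is not uniruled and has a full abelian presentation, and $|G|$ is invertible in $R$. Put $\bar B=B/G$. By \cite{BDPP}, $K_X$ is pseudoeffective. By semicontinuity this remains true over $k$, and $\kappa(X)$ does not drop. A projective abelian torsor over $\PP^1_\C$ is a product, so rational curves in $B$ lift to $X'$, and $B$ is not uniruled over $\C$. Until Section \ref{sec:return} we work over $k$.

\subsection{Complete subvarieties of the cotangent bundle}

\begin{lemma}\label{lem:nef}
Let $\cE$ be a vector bundle on a smooth complete curve, and let $U\subset\Tot\cE$ be an open set containing a section. If $U$ has a finite surjective cover which is proper over an affine variety, then $\cE^\vee$ is nef.
\end{lemma}
\begin{proof}
We may assume that the section is zero. If $\cE^\vee$ is not nef, then after a finite base change $\cE$ has a line subbundle $L$ of positive degree. Expanding along the zero section, we see that the smooth surface $U\cap\Tot L$ has only constant functions. The same then holds for its irreducible finite covers. One of these is proper over an affine variety, hence complete. But $U\cap\Tot L$ is not complete.
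\end{proof}

\begin{proposition}\label{prop:fib}
Let $f:M^\circ\to T$ be a proper flat morphism from a dense open subset of $M$ to an affine variety, with irreducible fibers of dimension $d$. Suppose that the closure $\cR$ of $M^\circ\times_TM^\circ$ in $M\times M$ is proper over both factors. Then $\kappa(X)\leq n-d$, and $P\cdot H^{n-j}=0$ for every Chern monomial $P$ of degree $j>n-d$.
\end{proposition}
\begin{proof}
Assume $d>0$. Each fiber $F$ is finite over $X$, and $T_X|_F$ is nef by Lemma \ref{lem:nef}. The fibers cover a dense subset of $X$ and $K_X$ is pseudoeffective, so $K_X\cdot H^{d-1}\cdot F\geq0$. As $-K_X|_F$ is nef, it is numerically trivial. Thus pluricanonical maps contract a general $F$, which gives the first claim.

Let $u,u'\in F$, and join them by an irreducible curve in $F$. On its normalization $\Omega_X$ is strongly semistable of degree zero. Over $\overline{\mathbb F}_p$ such a bundle becomes trivial on a finite cover \cite{LS}. Our curve is a section of this trivial bundle. The nearby sections form an $n$-dimensional family of complete curves in $M^\circ$, and $f$ contracts all of them. So the fibers of $\cR$ over its image $C\subset X\times X$ have dimension at least $n$. Now $\cR$ is irreducible of dimension $2n+d$, and finite over $M\times X$ and $X\times M$. Hence $\dim C=n+d$, and $\cR$ maps finitely onto $\Tot\cE_1$ and $\Tot\cE_2$, where $\cE_i=p_i^*\Omega_X|_C$.

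For general $t\in\mathbb G_m$, the image $tF$ of a general fiber lies in $M^\circ$ and is contracted by $f$. So $\cR$ is a cone in $\cE_1\oplus\cE_2$, and it meets each summand only in the zero section. Its projective completion therefore maps finitely onto those of $\cE_1$ and $\cE_2$, compatibly with $\cO(1)$. If the degrees are $e_1$ and $e_2$, its Segre class is
\[
e_1\,s(\cE_1)\cap[C]=e_2\,s(\cE_2)\cap[C].
\]
Comparing top terms gives $e_1=e_2$. Since Chern classes commute, $p_1^*P\cap[C]=p_2^*P\cap[C]$ rationally for every Chern monomial $P$. Multiply by $p_1^*H^{n-j}\,p_2^*H^d$. The left side becomes a positive multiple of $P\cdot H^{n-j}$, and the right side vanishes if $j+d>n$.
\end{proof}

Let $\Lambda\to B$ be the total space of $(\operatorname{Lie}\cA)^\vee$, which has dimension $n$. Restricting covectors to the fibers of $\varphi$ defines $\mu:M\to\Lambda/G$.

\begin{proposition}\label{prop:sigma}
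There are dense open sets $M^\circ$, $N^\circ$ as in Proposition \ref{prop:W}(4) and a dominant morphism $\sigma:N^\circ\to\Lambda/G$ such that $\mu(u)=\sigma(b)$ for $(u,b)\in W\cap(M^\circ\times N^\circ)$. The composite $\bar\sigma:N^\circ\to\bar B$ has geometrically irreducible generic fiber.
\end{proposition}
\begin{proof}
We consider two proper families of connected closed subsets of $M$. The first consists of the $W^b$. For the second, note that on a fiber $A$ of $\varphi$ the bundle $\Omega_{X'}$ is an extension of trivial bundles. Multiplication by $p$ kills $H^1(A,\cO)$, so the pullback of $\Omega_{X'}$ under $\cA\times_BX'\to X'$, $(s,x)\mapsto ps+x$, is trivial along the fibers of the projection to $X'$. Its sections over these fibers form a family of $r$-dimensional subvarieties of $M$ with proper surjective evaluation map. We call them tori.

Campana's theorem \cite[IV.4.16]{Ko} says the following. Given a proper family of connected closed subsets of a normal complete variety, there is a dense open set with a proper morphism whose fibers are the classes of the equivalence relation generated by the family, and two points of a fiber are joined by a chain of bounded length.

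Apply this to compactifications of our two families. Since the evaluation maps to $M$ are proper, no member joins $M$ to the boundary. Passing to the Stein factorization and shrinking, we get $f:M^\circ\to T=\Spec\cO(M^\circ)$, proper and flat. Its fibers may be taken irreducible because $M$ is normal. The bound on chains shows that $\cR$ is proper over both factors. By Proposition \ref{prop:fib} and fullness, $d\leq r$. Hence the fibers of $f$ are tori.

Each torus lies over a point of $\bar B$ and is complete, so $\mu$ contracts it. Thus $\mu$ factors through $T$. The set $N^\circ=W(M^\circ)$ is open, being the complement of $W(M\setminus M^\circ)$. Proposition \ref{prop:W}(4) gives $N^\circ\to T$, and hence $\sigma$. The map $N^\circ\to T=\Spec\cO(N^\circ)$ is proper, since $W|_{N^\circ}$ is proper over $T$ and surjects onto $N^\circ$. So its generic fiber is geometrically irreducible. The same is true for $M^\circ\to\bar B$, hence for $T\to\bar B$, hence for $\bar\sigma$.
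\end{proof}

\subsection{The general fiber}

For general $b$, choose $\beta\in B$ over $\bar\sigma(b)$. Its stabilizer in $G$ is trivial, so we may regard $E_b$ as a complex on $X'$ supported on the fiber $X'_\beta$. Put $A=\cA_\beta$.

\begin{proposition}\label{prop:coset}
For general $b$, the image of $W^b$ in $X'_\beta$ is an orbit of an abelian subvariety of $A$. Moreover, for every neighborhood $U$ of $b$ there are an irreducible variety $J^\circ$, a dominant morphism $s:J^\circ\to A$ and a constructible map $h\mapsto b(h)\in U$ such that the class of $E_{b(h)}$ in $K_0(X'_\beta)$ is the translate by $s(h)$ of the class of $E_b$.
\end{proposition}
\begin{proof}
Assume $r>0$. Let $\mathfrak m$ be the ideal of $\beta$ in $B^{(1)}$. For some $e$, the complex $E_b$ comes from $\cD_{X'}/\mathfrak m^e$. Let $J$ and $\hat J$ be the groups of points of $\cA$ and $\hat\cA$ with values in $\cO_B/\mathfrak m^e\cO_B$. They are smooth, connected and commutative. The group $J$ acts on $\cD_{X'}/\mathfrak m^e$ by translations. The group $\hat J$ acts on its modules by tensoring with Frobenius twists of line bundles.

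We obtain a family of complexes $t\cdot E_b$, $t\in J\times\hat J$. The complexes $\Phi^{-1}(t\cdot E_b)$ form a family with proper supports which deforms $S_b$. For $t$ near the identity they are therefore modules of dimension $p^n$, that is, simple modules $S_{b(t)}$ with $b(t)\in U$. Taking $t\in J$ proves the second claim.

The points $b(t)$ lie in the fiber of $\sigma$ over $\lambda=\sigma(b)$, which has dimension $n$. So the stabilizer of $E_b$ in $J\times\hat J$ has codimension at most $n$. We now bound this codimension from below.

Let $l=\dim W^b$, and let $A_0\subset A$ be the smallest abelian subvariety with an orbit containing the image of $W^b$. This image also has dimension $l$. As $\lambda\neq0$, the group $J$ acts transitively on the $n$-dimensional variety $\mu^{-1}(\lambda)$: the value of a section moves the base point, and its derivative paired with $\lambda$ adds an arbitrary conormal vector. So the stabilizer of $W^b$ in $J$ has codimension at least $n-l$.

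Next, if a line bundle $L$ fixes $E_b$, then taking determinants of cohomology sheaves shows that $L$ is torsion on the normalization of each curve in $W^b$. These curves generate $A_0$, since $W^b$ is connected. So the stabilizer of $E_b$ in $\hat J$ has codimension at least $\dim A_0$. Altogether $n\geq n-l+\dim A_0$. Hence $l=\dim A_0$.
\end{proof}

\subsection{An \'etale cover of $Y$}

\begin{proposition}\label{prop:cover}
There is a connected \'etale $G$-cover $Y'\to Y$ such that $\bar\sigma$ lifts to an equivariant rational map $\sigma':N\times_YY'\dashrightarrow B$.
\end{proposition}
\begin{proof}
Let $N'$ be the normalization of $N$ in the field $k(N)\otimes_{k(\bar B)}k(B)$. Let $O$ be the local ring of a prime divisor of $N'$, with inertia group $I\subset G$. Choose $V\in K_0(X)$ with $\rk\Phi^t(V\otimes\cD_X)=1$. The fiber of $V\otimes K$ at the generic point of $N$ has Euler characteristic $p^{2n}$. It is an integral combination of coherent sheaves $\cF$ on $X^{(1)}_{k(N)}$ supported over the point $\bar\sigma$.

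Pull such an $\cF$ back to $X'^{(1)}_{k(N')}$, and take the summand supported over the tautological $k(N')$-point of $B$. It is equivariant for the diagonal action of $G$, and has the same Euler characteristic as $\cF$. Extend it to an $I$-equivariant coherent sheaf flat over $O$. The group $I$ acts trivially on the residue field and freely on $X'$. So the special fiber descends to $X'/I$, and $|I|$ divides $\chi(\cF)$.

Thus $|I|$ divides $p^{2n}$, so $I$ is trivial. By purity $N'\to N$ is \'etale. Finally, a Galois cover of a vector bundle of degree prime to $p$ is pulled back from the base.
\end{proof}

\begin{proposition}\label{prop:const}
After a localization of $R$, the map $\sigma'$ is constant along general cotangent fibers. It therefore defines $\psi:Y'\dashrightarrow B$.
\end{proposition}
\begin{proof}
Let $h_0,\dots,h_q$ be a basis of sections of a very ample line bundle $L$ on $\bar B$, defined over $R$. By Proposition \ref{prop:W}(3), $\Phi^t(\cD_X)$ has rank $a\neq0$, because $T_X$ is an extension of trivial bundles on the support of a general $E_b$. Choose $j$ such that $H^j\Phi^t(\cD_X)$ has rank $\rho>0$. The $h_i$ induce morphisms of coherent $\cD_Y$-modules
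\[
v_i:H^j\Phi^t(L^{-1}\otimes\cD_X)\longrightarrow H^j\Phi^t(\cD_X),
\]
whose formation may be assumed to commute with specialization.

Over $k$, the map $v_0$ is generically invertible, since $h_0$ does not vanish on a general $W^b$. So it is generically invertible in characteristic zero. In a basis over the skew field, write $v_0^{-1}v_i=s_i^{-1}t_i$, where $s_i,t_i$ are $\rho\times\rho$ matrices of differential operators on a coordinate chart of $Y$. They are defined over $R$, and their orders are at most a constant $e$ independent of $k$.

By Proposition \ref{prop:W}(4), $(s_i^{-1}t_i)^p$ is multiplication by the scalar $f_i=\bar\sigma^*(h_i/h_0)^{(1)}$. Taking determinants over $k(N)$ gives
\[
f_i^{\,\rho p^{2n}}=(\det t_i/\det s_i)^p .
\]
A linear function on the fibers of $N$ is an operator of order $p$. So $\det s_i$ and $\det t_i$ have degree at most $e\rho p^{2n-1}$ on these fibers, and $f_i$ has degree at most $e$. Hence $\sigma'$ maps general lines in the cotangent fibers to rational curves of degree bounded independently of $k$, or to points. Since $B_\C$ is not uniruled, after localizing $R$ no fiber $B_k$ is covered by rational curves of this degree. As $\sigma'$ is dominant, the lines are contracted.
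\end{proof}

We record that the first paragraph of this proof shows that $a$ is a positive integer. We invert it in $R$.

\subsection{Return to characteristic zero}\label{sec:return}

\begin{proposition}\label{prop:return}
Over $\C$ there are an \'etale $G$-cover $Y'\to Y$ and an equivariant surjective morphism $\psi:Y'\to B$ with irreducible general fiber, which specialize to those above on a Zariski dense set of closed points of $\Spec R$. Every rational curve in a fiber of $\psi$ is free.
\end{proposition}
\begin{proof}
We first work over $k$. Let $b$ vary in a general cotangent fiber. By Propositions \ref{prop:coset} and \ref{prop:const}, the images of the $W^b$ are orbits of abelian subvarieties in one fixed fiber of $\varphi$. Abelian subvarieties are rigid and their quotients contain no rational curves, so the orbit does not move.

Hence the image $\overline W$ of $W$ in $X\times N$ has exactly one component dominating $N$, and it has the form $Z\times_YN$ with $Z\subset X\times Y$ irreducible. Choose a component $W_1$ of $W$ mapping onto it. By Proposition \ref{prop:W}(1) and a comparison of dimensions, both maps
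\[
M\times_XZ\longleftarrow W_1\longrightarrow Z\times_YN
\]
are finite and surjective. Restrict them to a curve in a fiber $Z^y\subset X$. Then $W_1$ becomes a finite cover of the total space of $\Omega_X$ on this curve, proper over $T_y^*Y$. By Lemma \ref{lem:nef} and symmetry,
\begin{equation}\label{eq:nef}
T_X\text{ is nef on every }Z^y,\qquad T_Y\text{ is nef on every }Z_x .
\end{equation}

The Rees modules of the $H^j(K)$ are coherent sheaves on $X\times N\times\mathbb A^1$, flat over $\mathbb A^1$. They show that $\Ch$ is the limit of $\overline W$ under contraction of the cotangent fibers. The limit of a component not dominating $N$ does not dominate $N$. So $Z\times_YT^*Y$ is the unique component of $\Ch$ dominating $T^*Y$. Consequently $Z$ is the reduction of a fixed subvariety in characteristic zero.

By Grothendieck's specialization theorem, $Y'$ is the reduction of one of the finitely many $G$-covers of $Y_\C$. The map $\psi$ singles out a component $Z'\subset X'\times Y'$ of the preimage of $Z$. So on a Zariski dense set of closed points we obtain the same pair $(Y',Z')$. Constructible properties pass from this set to $\C$. So does (\ref{eq:nef}), since a curve violating it would spread out.

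We now work over $\C$. The general fiber of $Z'\to Y'$ is an orbit in a fiber of $\varphi$, and this defines a dominant equivariant map $\psi:Y'\dashrightarrow B$ with geometrically irreducible generic fiber. The abelian subvariety in question is therefore defined over $\C(B)$, and extends to an abelian subscheme $\cA_0\subset\cA$. Put $B_0=X'/\cA_0$. Then $Z'$ is the preimage of the closure of the graph of a rational map $\psi_0:Y'\dashrightarrow B_0$.

If $\psi_0$ were not a morphism, then by Abhyankar's lemma \cite[VI.1]{Ko} this closure would contain a rational curve over a point $y$. It would lift to a rational curve in $Z'^y\subset X'$, which is free by (\ref{eq:nef}). As $X$ is not uniruled, $\psi_0$ and $\psi$ are morphisms. The fibers of $B_0\to B$ are abelian varieties. So a rational curve in a fiber of $\psi$ lies in a fiber of $\psi_0$, that is, in some $Z'_x$. It is free by (\ref{eq:nef}).
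\end{proof}

\section{Theta twists}

We begin with two properties of $X'_\nu=X'\times^{\cA}\Pic^\nu$. First, $L\otimes[-1]^*L$ is a canonical section of $\Pic^{2\nu}$. So $X'_\nu$ depends only on the class of $\nu$ modulo twice the invariant classes, and there are finitely many twists. The symmetric line bundles form an equivariant finite \'etale cover of $B$ over which $\Pic^\nu$ is trivial. So $X'$ and $X'_\nu$ have a common finite \'etale cover, and $X'_\nu$ is projective.

Second, $G$ acts freely on $X'_\nu$, by an argument of Atiyah \cite{At}. Let $\gamma\in G$ fix $\beta\in B$. Symmetric line bundles of class $\nu$ correspond to quadratic forms $q$ on $\hat\cA_\beta[2]$ with a given polar form. The linear form $q\circ\gamma-q$ vanishes on the fixed vectors of $\gamma$, so it equals $\ell\circ\gamma-\ell$ for a linear form $\ell$. Then $q-\ell$ is a fixed point of $\gamma$ in $\Pic^\nu_\beta$. Hence the fibers of $X'_\nu$ and $X'$ over $\beta$ are $\gamma$-equivariantly isomorphic.

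The torsors $\Pic^\nu$ enter through the following construction. Let $P$ be a torsor under an abelian variety $A$, and let $c\in K_0(P)$ have Euler characteristic $m$. A point $x\in P$ identifies $P$ with $A$, and the Fourier--Mukai transform of $c$ is then a class $\hat c_x\in K_0(\hat A)$ of rank $m$. The N\'eron--Severi class $\nu$ of $\det\hat c_x$ is independent of $x$. With the appropriate sign in $A=\Pic^0(\hat A)$, we have $\det\hat c_{x+s}=\det\hat c_x-ms$. Therefore
\[
z(c)=mx+\det\hat c_x\ \in\ P^{(m)}\times^A\Pic^\nu
\]
is well defined, where $P^{(m)}$ is the $m$-th power of the torsor $P$. We call it the \emph{center} of $c$. It is additive in $c$ and algebraic in families, and translating $c$ by $s$ translates it by $ms$.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth complex projective variety which is not uniruled and has a full abelian presentation. Then every partner of $X$ is isomorphic to a theta twist $X_\nu$.
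\end{theorem}
\begin{proof}
Let $\psi:Y'\to B$ be as in Proposition \ref{prop:return}. At the generic point of $T^*Y'$, the class $\sum(-1)^j[\operatorname{gr}H^j(K)]$ is supported on a fiber of $X\to\bar B$, which $\psi$ identifies with a fiber of $\varphi$. It gives a class $c$ on this fiber, of Euler characteristic $\rk\Phi^t(\cD_X)=a$. The associated class $\nu$ is defined over $\C(B)$, which is algebraically closed in $\C(T^*Y')$. So it extends over $B$, and it is $G$-invariant. The center of $c$ is an equivariant rational map from $T^*Y'$ to
\[
P=X'^{(a)}\times^{\cA}\Pic^\nu .
\]
It is constant on cotangent fibers. Rational sections of an abelian torsor over a smooth base are regular, so we obtain an equivariant morphism $\zeta:Y'\to P$ over $B$. We will show that $a=1$ and that $\zeta$ is an isomorphism.

Specialize to one of the closed points in Proposition \ref{prop:return}. Let $y\in Y'$ be general, with $\psi(y)=\beta$, and let $b$ be a general covector at $y$. The Rees modules deform the fiber of $K$ at $b$ to the fiber of $\operatorname{gr}K$ at a general covector of $N$ over $y$. The parameter space is open in $\mathbb A^{n+1}$ and the supports stay in $X'_\beta$, so the center is constant. The Frobenius map $T^*Y\to N$ has degree $p^{2n}$. We conclude that
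\[
z\big(p^n[E_b]\big)=p^{2n}\zeta(y).
\]
Let $y(h)\in Y'_\beta$ be the point under $b(h)$, in the notation of Proposition \ref{prop:coset}. Since $\chi(E_b)=ap^n$, the difference $\zeta(y(h))-\zeta(y)-a\,s(h)$ is killed by $p^{2n}$. It is a constructible function of $h$, so for general $h$
\begin{equation}\label{eq:center}
\zeta(y(h))=a\,s(h)+\text{const}.
\end{equation}

The fiber $Y'_\beta$ is irreducible of dimension $r$. By (\ref{eq:center}), $\zeta$ is dominant and generically finite, and $h\mapsto y(h)$ is dominant. The fibers of $J\to A$ are irreducible, so $y(h)$ generically depends only on $s(h)$. Thus, up to a purely inseparable extension, the function field of $Y'_\beta$ is an intermediate field of the \'etale isogeny $[a]:A\to A$. We may take $p>\deg\zeta$. Then $Y'_\beta$ is birational over $P_\beta$ to an \'etale cover of $P_\beta$, and
\begin{equation}\label{eq:deg}
\deg\zeta\ \text{ divides }\ a^{2r}.
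\end{equation}
These properties pass to $\C$.

In particular the general fiber of $\psi$ is not uniruled. By Proposition \ref{prop:return}, no fiber of $\psi$ contains a rational curve. So the general fiber is an abelian variety, and $T_Y$ restricts to it as an extension of trivial bundles.

Return to $k$, and let $u\in M$ be general. By Proposition \ref{prop:sigma}, $\Phi^{-1}(S_u)$ is supported on such a fiber. Using (\ref{eq:a}) and Proposition \ref{prop:W}(3), we find
\[
a^{-1}=p^{-n}\chi\big(w_Y\otimes\Phi^{-1}S_u\big)=p^{-n}\chi\big(\Phi^{-1}S_u\big)=\rk(\Phi^t)^{-1}(\cD_Y).
\]
This is an integer, so $a=1$. By (\ref{eq:deg}), $\zeta:Y'\to X'_\nu$ is birational. Its target is smooth and its fibers contain no rational curves, so it is an isomorphism. Dividing by $G$ gives $Y\cong X_\nu$.
\end{proof}

\begin{corollary}
A variety $X$ as in Theorem \ref{thm:main} has finitely many partners, and they have a common finite \'etale cover. If $r\leq1$, or if $X$ is an abelian variety, then $X$ is its own only partner.
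\end{corollary}
\begin{proof}
The first claim follows from the properties of twists above. In the last two cases every $\Pic^\nu$ has an invariant section. For $r=1$ it is given by a multiple of the zero section, and for an abelian variety we take $B$ and $G$ trivial.
\end{proof}

\begin{theorem}\label{thm:converse}
In Theorem \ref{thm:main}, assume that $\cA=A\times B$ for an abelian variety $A$. Then the partners of $X$ are exactly its theta twists.
\end{theorem}
\begin{proof}
The group $G$ acts on $A$ by automorphisms. Put $P=\Pic^\nu(\hat A)$. Consider the complexes on $P$ whose Fourier--Mukai transform is a line bundle of class $\nu$. They are shifts of simple sheaves, and their total cohomology is one-dimensional. They are classified by their centers in $P\times^A\Pic^\nu=\Pic^{2\nu}$. The canonical point of $\Pic^{2\nu}$ gives one such complex $\cE$ with $G$-invariant isomorphism class. Requiring $G$ to act trivially on the cohomology makes $\cE$ equivariant.

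The Fourier--Mukai transform turns convolution into tensor product \cite{Mu2}, so $\cE$ is invertible under convolution. Induction commutes with external products and direct images, so the $\cD$-module $\cE\otimes\cD_P$ is also invertible under convolution. Let $m:X'\times P\to X'_\nu$ be the natural map. Then
\[
\cF\longmapsto m_+\big(\cF\boxtimes(\cE\otimes\cD_P)\big)
\]
is a $G$-equivariant equivalence of the dg categories $\DD(X')$ and $\DD(X'_\nu)$. Both actions are free, so passing to equivariant objects gives $\DD(X)\simeq\DD(X_\nu)$.
\end{proof}

\begin{remark}
Twists can be nontrivial. Let $C$ be the curve $y^2=x^5-x$, with Jacobian $A$ and automorphism group $G$. For the principal polarization, $\Pic^\nu=\Pic^1(C)$. A point fixed by the hyperelliptic involution is a theta characteristic. These correspond to the six Weierstrass points and their ten partitions into two triples. The group $G$ permutes the Weierstrass points as the vertices of an octahedron, so the orbits have sizes $6$, $4$ and $6$. Hence $G$ has no fixed point in $\Pic^1(C)$.

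Let $B$ be a simply connected surface of general type with a free $G$-action \cite{Se}. By Theorem \ref{thm:converse}, the fourfolds $(A\times B)/G$ and $(\Pic^1(C)\times B)/G$ are partners. The fundamental group of the first has a subgroup of order $|G|$. That of the second does not, since such a subgroup would map onto $G$ and fix a point of the universal cover of $\Pic^1(C)$. So the two are neither birational nor homeomorphic.
\end{remark}

\begin{remark}\label{rmk:open}
Fullness is used only in Proposition \ref{prop:sigma}, to show that the fibration found in characteristic $p$ lies inside one defined over $\C$. We have not proved this for an arbitrary non-uniruled $X$. For instance, simply connected Calabi--Yau threefolds of Euler characteristic zero are not covered. Nor are bielliptic surfaces, for which one would have to allow $G$ to act unfaithfully on $B$. We ask whether any two non-uniruled partners have a common finite \'etale cover.
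\end{remark}

\end{document}
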